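\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\DeclareMathOperator{\support}{supp}
\DeclareMathOperator{\sign}{sgn}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\B{\mathbb B}
\def\P{\mathcal P}
\def\ab{\alpha,\beta}
\def\t{\theta}
\def\vp{\varphi}

\title[Non-even weights and symmetrized Jacobi expansions]
{Sharp weighted inequalities for symmetrized Jacobi expansions with non-even weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Riesz transforms, the Poisson maximal operator, mixed square functions and spectral multipliers of symmetrized Jacobi expansions, for all parameters $\alpha,\beta>-1$. Weighted bounds for these operators have so far required the weight to be even. We remove this assumption and show that the admissible weights are exactly the $A_p$ weights of the circle with the Jacobi measure. For Riesz transforms of odd order we also find the exact dependence of the norm on the $A_p$ characteristic. Unless $\alpha=\beta=-1/2$, it differs from the Calder\'on-Zygmund one: the optimal power is $3/2$ on $L^2$, and $2$ in the weak type $(1,1)$ inequality.
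\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The starting point of this paper is the work of Langowski \cite{L1,L2} on the setting that arises when the symmetrization procedure of Nowak and Stempak \cite{NSt} is applied to Jacobi expansions. In \cite{L1}, building on the kernel estimates of Nowak and Sj\"ogren \cite{NSj}, he proved weighted $L^p$ and weak type $(1,1)$ bounds for the basic operators of this setting, assuming that $\alpha,\beta\ge-1/2$ and that the Muckenhoupt weight is even. In \cite{L2} he extended this to all $\alpha,\beta>-1$ by means of the results of Nowak, Sj\"ogren and Szarek \cite{NSS}. As far as we know, \cite[Theorem 3.1]{L2} is the strongest result available, and it still concerns even weights only. Symmetry of the weight is also assumed in the related Dunkl and Laguerre settings, see \cite{CS,NStS} and the recent paper \cite{Mu}. Non-symmetric measures are admitted by Guo, Li, Wick and Wu \cite{GLWW}, who give $L^2$ testing conditions for a positive operator, the Dunkl-Poisson integral in $\R^n$. (They also refer to a preprint on two weight inequalities for Dunkl Riesz transforms, which we have not seen.)

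Evenness is essential to the method of \cite{L1,L2}. There a function is split into its even and odd parts, and this splitting is bounded on a weighted space only if $w(\t)\simeq w(-\t)$. Our aim is to find out what happens for arbitrary weights.

Let $\alpha,\beta>-1$. We identify $(-\pi,\pi]$ with the circle $\T=\R/2\pi\mathbb Z$ and put
$$
\Psi(\t)=\Big|\sin\frac\t2\Big|^{\alpha+1/2}\Big|\cos\frac\t2\Big|^{\beta+1/2},\qquad d\mu=\Psi^2\,d\t,\qquad
b(\t)=\frac{\Psi'(\t)}{\Psi(\t)}=\frac{\alpha-\beta+(\alpha+\beta+1)\cos\t}{2\sin\t}.
$$
The symmetrized Jacobi derivative and Laplacian are
$$
Df(\t)=f'(\t)+b(\t)\big(f(\t)-f(-\t)\big),\qquad \mathbb J=-D^2+\kappa^2,\qquad \kappa=\frac{|\alpha+\beta+1|}2 .
$$
With $\mathbb H_t=\exp(-t\sqrt{\mathbb J})$, the operators considered in \cite{L1,L2} are:
\begin{itemize}
\item[(i)] the Riesz transforms $\mathbb R_N=D^N\mathbb J^{-N/2}$, $N\ge1$;
\item[(ii)] the maximal operator $\mathbb H_*f=\sup_{t>0}|\mathbb H_tf|$;
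\item[(iii)] the square functions $\mathbb G_{M,N}f=\|\partial_t^MD^N\mathbb H_tf\|_{L^2(t^{2M+2N-1}dt)}$, $M,N\ge0$, $M+N>0$;
\item[(iv)] the multipliers $\psi(\sqrt{\mathbb J})$, where either $\psi(z)=\int_0^\infty ze^{-tz}\phi(t)\,dt$ with $\phi$ bounded, or $\psi(z)=\int_{(0,\infty)}e^{-tz}\,d\nu(t)$ with $\int e^{-t\kappa}\,d|\nu|(t)<\infty$.
\end{itemize}

Our main result, Theorem \ref{thm:main}, states that these operators are all bounded with a weight $w$ if and only if $w$ satisfies the $A_p$ condition on the circle $(\T,\mu)$. Sufficiency comes from Theorem \ref{thm:mult}, a quantitative result for vector-valued Mikhlin functions of $D$, which covers many more operators than (i)--(iv). Theorem \ref{thm:sharp} shows that its bounds are attained by the Riesz transforms of odd order. In particular, unless $\alpha=\beta=-1/2$, the linear $A_2$ bound known for Calder\'on-Zygmund operators \cite{Hy,Lo} fails for these transforms. The cause is a logarithmic singularity of their kernels at $\vp=-\t$, which has no effect on the bounds for even weights.

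The proof is based on the group $e^{sD}$. For short times this group is a translation, plus an explicit term living near the reflected point, plus a small error. Consequently a function of $D$ splits into a local Fourier multiplier, a reflected operator with an at most logarithmic kernel, and a remainder of Hardy type. Several ingredients are borrowed. Estimating kernels by finite propagation speed goes back to Cheeger, Gromov and Taylor \cite{CGT}. Splitting into a local Euclidean part and Hardy operators is in the tradition of Muckenhoupt and Stein \cite{MS}. That heat kernels of Dunkl type are smaller near reflected points was observed by Anker, Ben Salem, Dziuba\'nski and Hamda \cite{ABDH}. Our necessity proof follows the scheme of Coifman and Fefferman \cite{CF}, and the lower bounds of Calder\'on-Zygmund size come from power weights, as in Buckley \cite{Bu}.

Section \ref{sec:prel} contains the statements of the results and reduces the upper bounds to two auxiliary results. These are proved in Sections \ref{sec:aux} and \ref{sec:ker}. Necessity and sharpness are treated in Section \ref{sec:low}.

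We write $d$ for the arc distance on $\T$, and
$$
\rho(\t)=d(\t,\{0,\pi\}),\qquad d_*(\t,\vp)=\big||\t|-|\vp|\big|=\min\{d(\t,\vp),d(-\t,\vp)\}.
$$
Further, $B(\t,r)$ is the arc of center $\t$ and radius $r$, $V(\t,r)=\mu(B(\t,r))$, and $\langle f\rangle_I$ is the $\mu$-average of $f$ over an arc $I$. A weight is a measurable function $w$ with $0<w<\infty$ a.e. For $1<p<\infty$ we put $\sigma=w^{-1/(p-1)}$ and
$$
[w]_p=\sup_I\,\langle w\rangle_I\langle\sigma\rangle_I^{p-1},\qquad
[w]_1=\sup_I\,\langle w\rangle_I\|1/w\|_{L^\infty(I)},
$$
where $I$ runs over all arcs of $\T$, including those passing through $\pi$. The class $A_p(\T,\mu)$ consists of the weights with $[w]_p<\infty$. Note that $[\sigma]_{p'}=[w]_p^{1/(p-1)}$. Constants implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $\alpha,\beta,p$ and on the parameters of the operators (i)--(iv). Except in the proof of necessity, they do not depend on $w$.

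\section{Preliminaries and statement of main results}\label{sec:prel}

For $0<r\le\pi$ one has $V(\t,r)\simeq r(|\t|+r)^{2\alpha+1}(\pi-|\t|+r)^{2\beta+1}$. Hence
\begin{equation}\label{doub}
V(\t,\lambda r)\lesssim\lambda^QV(\t,r),\qquad\lambda\ge1,\qquad Q=\max\{1,2\alpha+2,2\beta+2\}.
\end{equation}
Moreover, $V(\t,r)\simeq V(\vp,r)$ if $d_*(\t,\vp)\lesssim r$, and $V(\t,r)\simeq r\Psi(\t)^2$ if $r\lesssim\rho(\t)$. We also note that $|b|\lesssim\rho^{-1}$ and $|b'|\lesssim\rho^{-2}$. An integer $L>Q+1$ is fixed from now on; thus $L\ge3$.

Let $\P_n^{\ab}(\t)$ be the positive multiple of the Jacobi polynomial $P_n^{\ab}(\cos\t)$ that has norm one in $L^2((0,\pi),d\mu)$. The functions
$$
\Phi_{2n}=\frac1{\sqrt2}\,\P_n^{\ab}\quad(n\ge0),\qquad
\Phi_{2n-1}=\frac{\sin\t}{2\sqrt2}\,\P_{n-1}^{\alpha+1,\beta+1}\quad(n\ge1)
$$
form an orthonormal basis of $L^2(d\mu)$. They satisfy $D\Phi_0=0$ and, for $n\ge1$,
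\begin{equation}\label{DPhi}
D\Phi_{2n}=-\xi_n\Phi_{2n-1},\qquad D\Phi_{2n-1}=\xi_n\Phi_{2n},\qquad \xi_n=\sqrt{n(n+\alpha+\beta+1)},
\end{equation}
see \cite[Sections 2 and 3]{L1}. Put $E_0=\Phi_0$, $E_{\pm n}=(\Phi_{2n}\pm i\Phi_{2n-1})/\sqrt2$, $\xi_0=0$ and $\xi_{-n}=-\xi_n$. Then $\{E_n\}_{n\in\mathbb Z}$ is an orthonormal basis, $DE_n=i\xi_nE_n$, and $|\xi_n|\simeq|n|$. The $E_n$ with $|n|\le\lambda$ span the trigonometric polynomials of degree at most $\lambda$.

Given a function $m$ from $\R$ to a Banach space $\B$ and a trigonometric polynomial $f$, let
$$
T_mf=\sum_{n\in\mathbb Z}m(\xi_n)\langle f,E_n\rangle_{d\mu}\,E_n .
$$
Write $\omega=\omega(\xi)=\sqrt{\xi^2+\kappa^2}$. The operators (i) and (iv) are the $T_m$ with $m=(i\xi/\omega)^N$ (taken to be $0$ at $\xi=0$) and $m=\psi(\omega)$. They are bounded on $L^2(d\mu)$, and boundedness on a weighted space refers to their extension from the intersection of the two spaces. The operators (ii) and (iii) are $\|T_mf\|_\B$ with
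$$
m=\{e^{-t\omega}\}_{t>0},\ \ \B=C_b(0,\infty);\qquad
m=\{(-\omega)^M(i\xi)^Ne^{-t\omega}\}_{t>0},\ \ \B=L^2(t^{2M+2N-1}dt).
$$
Since the $E_n$ and the coefficients of an integrable function grow at most polynomially in $n$, (ii) and (iii) are defined pointwise for all $f\in L^1(d\mu)$.

\begin{thm}\label{thm:main}
Let $\alpha,\beta>-1$ and $1\le p<\infty$, and let $w$ be any weight on $\T$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $w\in A_p(\T,\mu)$.
\item[(b)] All the operators {\rm(i)--(iv)} are bounded on $L^p(wd\mu)$ if $p>1$, and from $L^1(wd\mu)$ to weak $L^1(wd\mu)$ if $p=1$.
\item[(c)] $\mathbb H_*$ is of weak type $(p,p)$ with respect to $wd\mu$.
\item[(d)] For some odd $N$, $\mathbb R_N$ is of weak type $(p,p)$ with respect to $wd\mu$.
\end{itemize}
\end{thm}

In (c) and (d) it is enough to assume the inequality for bounded functions.

The class $A_p^{\ab}$ of \cite{L1,L2} is defined by means of subintervals of $(-\pi,\pi)$. Its even members belong to $A_p(\T,\mu)$, because an arc through $\pi$ lies in an arc centered at $\pi$ of at most twice the measure. So Theorem \ref{thm:main} contains \cite[Theorem 2.1]{L1} and \cite[Theorem 3.1]{L2}. Simple examples of newly covered weights are $|\sin\frac{\t-\t_0}2|^a$ with $\t_0\ne0,\pi$, $a\neq0$ and $-1<a<p-1$. On the other hand, one cannot just delete the word `even' from those theorems. For $0<a<2\beta+2$ the weight $(\pi-\t)^{-a}$ on $(-\pi,\pi)$ is in $A_1^{\ab}$, but it belongs to no $A_p(\T,\mu)$, since $wd\mu$ is not doubling across $\pi$.

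\begin{defin}\label{def}
A function $m\colon\R\to\B$ is an admissible symbol with constant $C$ if
\begin{equation}\label{mik}
m\in C^L(\R\setminus\{0\}),\qquad\|m(0)\|_\B\le C,\qquad\|m^{(j)}(\xi)\|_\B\le C|\xi|^{-j},\quad\xi\ne0,\ 0\le j\le L,
\end{equation}
and the Fourier multiplier $S_mg(x)=\frac1{2\pi}\int m(\xi)\widehat g(\xi)e^{ix\xi}\,d\xi$ maps $L^2(\R)$ to $L^2_\B(\R)$ with norm at most $C$.
\end{defin}

If $\B$ is a Hilbert space, the last condition follows from \eqref{mik}. For $1<p<\infty$ define
$$
\gamma_0(p)=\max\Big\{1,\frac1{p-1}\Big\},\qquad
\gamma_1(p)=\frac1p+\min\Big\{1,\frac1{p-1}\Big\},\qquad
\gamma(p)=\max\{\gamma_0(p),\gamma_1(p)\}.
$$
Here $\gamma_0(p)$ is the Calder\'on-Zygmund exponent. We have $\gamma(2)=3/2$, and $\gamma(p)>\gamma_0(p)$ exactly when $\frac{1+\sqrt5}2<p<\frac{3+\sqrt5}2$.

\begin{thm}\label{thm:mult}
Let $\alpha,\beta>-1$ and let $m$ be admissible with constant $1$. For all trigonometric polynomials $f$,
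\begin{align*}
\|T_mf\|_{L^p_\B(wd\mu)}&\lesssim[w]_p^{\gamma(p)}\|f\|_{L^p(wd\mu)},\qquad1<p<\infty,\\
\|T_mf\|_{L^{1,\infty}_\B(wd\mu)}&\lesssim[w]_1^2\,\|f\|_{L^1(wd\mu)}.
\end{align*}
If $m$ is even or $w$ is even, the two factors can be replaced by $[w]_p^{\gamma_0(p)}$ and $[w]_1\log(e+[w]_1)$. All these bounds hold for the operators {\rm(i)--(iv)}, on the whole of $L^p(wd\mu)$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $\alpha,\beta>-1$, $(\alpha,\beta)\ne(-1/2,-1/2)$, and let $N$ be odd. Then, for $1<p<\infty$ and uniformly in $R\ge1$,
$$
\sup_{[w]_p\le R}\|\mathbb R_N\|_{L^p(wd\mu)\to L^p(wd\mu)}\simeq R^{\gamma(p)},\qquad
\sup_{[w]_1\le R}\|\mathbb R_N\|_{L^1(wd\mu)\to L^{1,\infty}(wd\mu)}\simeq R^2.
$$
\end{thm}

We do not claim that the exponents are optimal for the remaining operators, nor that the smoothness order $L$ is minimal.

We first explain why the last sentence of Theorem \ref{thm:mult}, and with it the implication (a)$\Rightarrow$(b), follows from the rest of that theorem. Since $|\omega^{(j)}(\xi)|\lesssim\omega(\xi)|\xi|^{-j}$, the derivative bounds in \eqref{mik} hold for $\xi/\omega$, and for $a(\omega)$ whenever $\|a^{(j)}(z)\|_\B\lesssim z^{-j}$, $j\ge0$. The latter condition holds for $\psi$ of the first type in (iv). By scaling, it also holds for $a(z)=\{e^{-tz}\}_{t>0}$ and $a(z)=\{z^{M+N}e^{-tz}\}_{t>0}$ in their respective spaces. For $\psi$ of the second type it holds at $z=\omega(\xi)$ with $|\xi|\ge\xi_1/2$, because there $z-\kappa\gtrsim z$ and
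$$
z^j|\psi^{(j)}(z)|\le\int(tz)^je^{-t(z-\kappa)}e^{-t\kappa}\,d|\nu|(t)\lesssim1.
$$
This suffices, as the symbol can be cut off smoothly in $0<|\xi|<\xi_1$ without changing $T_m$. The $L^2$ condition needs checking only for (ii). By subordination, $e^{-t\omega}$ is an average of the functions $e^{-u\kappa^2}e^{-u\xi^2}$, $u>0$, so $\|S_mg\|_\B$ is dominated by the heat maximal function of $g$ on $\R$. Thus all our symbols are admissible.

For $w\in A_p(\T,\mu)$, the space $L^p(wd\mu)$ embeds continuously in $L^1(d\mu)$, and trigonometric polynomials are dense both in it and in $L^p(wd\mu)\cap L^2(d\mu)$. This handles (i) and (iv). For (ii) and (iii) we use Fatou's lemma and the continuity of $f\mapsto\partial_t^MD^N\mathbb H_tf(\t)$ on $L^1(d\mu)$.

\begin{rem*}
The same argument applies when the supremum in (ii) is replaced by the $q$-variation of $t\mapsto\mathbb H_tf(\t)$, $q>2$. One adds the $q$-variation seminorm to the norm of $\B$. The $L^2$ condition then follows from the theorem of Le Merdy and Xu \cite{LX} that the $q$-variation of a positive, self-adjoint contraction semigroup is bounded on $L^2$.
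\end{rem*}

Next we introduce the objects used to decompose $T_m$. Let $m$ be admissible with constant $1$, and let $k$ be the $\B$-valued distribution $k(s)=\frac1{2\pi}\int m(\xi)e^{-is\xi}\,d\xi$. Then $S_mg(x)=\langle k,g(x+\cdot)\rangle$. Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$. Since $L\ge3$, the usual dyadic decomposition of $m$ (cf.\ \cite[Ch.~VI, \S4.4]{St}) shows that $k$ is a $C^1$ function away from $0$ and
\begin{equation}\label{kst}
\|k(s)\|_\B+|s|\,\|k'(s)\|_\B\lesssim|s|^{-1},\qquad s\ne0 .
\end{equation}
The kernels of the symbols $m\chi(2^{-j}\cdot)$ satisfy \eqref{kst} uniformly and tend to $k$ pointwise away from $0$. By dominated convergence,
\begin{equation}\label{pair}
\langle k,g\rangle=\int k(s)g(s)\,ds\qquad\text{for }g\in C_c^\infty(\R)\text{ with }g(0)=0 .
\end{equation}
For $r>0$ put
\begin{equation}\label{mr}
m^r(\xi)=\big\langle k,\chi(\cdot/r)e^{i\xi\cdot}\big\rangle=\frac1{2\pi}\int m(\xi+\eta/r)\,\widehat\chi(\eta)\,d\eta,\qquad m_r=m-m^r,
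\end{equation}
and
$$
\Lambda_r(y)=\int_{|y|}^\infty\big(k(s)-k(-s)\big)\chi(s/r)\,ds .
$$
By \eqref{kst}, $\|\Lambda_r(y)\|_\B\lesssim\log^+(r/|y|)$. If $m$ is even, then $\Lambda_r=0$.

For $\t\ne0,\pi$, let $r(\t)$ be the power of $2$ such that $4r(\t)\le\rho(\t)<8r(\t)$. We call the connected components $W$ of the level sets of $r(\cdot)$ Whitney arcs, and regard them as intervals in $(-\pi,\pi)$. If $r$ is the value of $r(\cdot)$ on $W$, then $|W|\simeq r$. Let $W^*$ and $W^{**}$ be the neighborhoods of $W$ of widths $r$ and $2r$. The arcs $W^{**}$ have bounded overlap. On $W^{**}\cup(-W^{**})$ we have $\rho\simeq r$, and $\Psi$ is comparable to a constant $\Psi_W$. With $F=\Psi f$, and for $\t\in W$ and $r=r(\t)$, define
\begin{align*}
\mathcal A_mf(\t)&=\Psi(\t)^{-1}S_{m^r}(1_{W^*}F)(\t),\\
\mathcal Lf(\t)&=\frac1r\int_{-r}^r\log\frac r{|y|}\,|f(y-\t)|\,dy,\\
\mathcal Hf(\t)&=\int_\T\frac{|f(\vp)|\,d\mu(\vp)}{V\big(\t,\rho(\t)+d_*(\t,\vp)\big)} .
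\end{align*}

\begin{prop}\label{prop:aux}
For $1<p<\infty$, the norms of $\mathcal A_m$ and $\mathcal H$ on $L^p(wd\mu)$ are $O([w]_p^{\gamma_0(p)})$, and the norm of $\mathcal L$ is $O([w]_p^{\gamma_1(p)})$. The weak type $(1,1)$ norms of $\mathcal A_m$, $\mathcal H$ and $\mathcal L$ with respect to $wd\mu$ are $O([w]_1\log(e+[w]_1))$, $O([w]_1)$ and $O([w]_1^2)$, respectively. For even $w$, the bounds stated for $\mathcal H$ also hold for $\mathcal L$.
\end{prop}

\begin{thm}\label{thm:dec}
For every trigonometric polynomial $f$ and $\t\ne0,\pi$,
\begin{equation}\label{dec}
\bigg\|T_mf(\t)-\mathcal A_mf(\t)+\frac{b(\t)}{2\Psi(\t)}\int\Lambda_{r(\t)}(y)F(y-\t)\,dy\bigg\|_\B\lesssim\mathcal Hf(\t).
\end{equation}
\end{thm}

The third term inside the norm is $O(\mathcal Lf(\t))$, and it vanishes for even $m$. Therefore Proposition \ref{prop:aux} and Theorem \ref{thm:dec} together imply Theorem \ref{thm:mult}. They also show, by density, that for scalar $m$ the bound \eqref{dec} holds a.e.\ for every $f\in L^2(d\mu)$.

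\section{Weighted bounds for the auxiliary operators}\label{sec:aux}

We shall use two known results. The first concerns the uncentered Hardy-Littlewood maximal operator $\mathcal M$ of $(\T,\mu)$. Its norm on $L^p(wd\mu)$ is $O([w]_p^{1/(p-1)})$, see \cite{Bu,HPR}, and its weak type $(1,1)$ norm is $O([w]_1)$.

The second concerns a convolution operator on $\R$ that is bounded from $L^2$ to $L^2_\B$ and whose kernel satisfies \eqref{kst}. Such an operator is pointwise dominated by sparse operators, and its norm on $L^p(w\,dx)$ is $O([w]_{A_p(\R)}^{\gamma_0(p)})$, see \cite[Theorem 6.1]{Lo}. Sparse domination also gives the weak type $(1,1)$ bound $O([w]_{A_1(\R)}\log(e+[w]_{A_1(\R)}))$, see \cite{LOP,FN}.

\begin{proof}[Proof of Proposition \ref{prop:aux}; the case of $\mathcal A_m$]
By \eqref{mr}, $S_{m^r}$ is an average of conjugates of $S_m$ by modulations, so it is $L^2$-bounded uniformly in $r$. Its kernel $k\chi(\cdot/r)$ satisfies \eqref{kst} uniformly in $r$. Since $\Psi\simeq\Psi_W$ on $W^*$, the restriction of $w$ to $W^*$ satisfies the $A_p$ condition for Lebesgue measure with constant $O([w]_p)$. Repeated reflection extends it to a weight on $\R$ with a comparable constant. Hence, for $p>1$,
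$$
\int_W\|\mathcal A_mf\|_\B^p\,w\,d\mu\lesssim\Psi_W^{2-p}\,[w]_p^{p\gamma_0(p)}\int_{W^*}|F|^pw\,d\t
\simeq[w]_p^{p\gamma_0(p)}\int_{W^*}|f|^pw\,d\mu .
$$
In the same way, the $wd\mu$-measure of $\{\t\in W:\|\mathcal A_mf(\t)\|_\B>\lambda\}$ is at most a constant times $\lambda^{-1}[w]_1\log(e+[w]_1)\int_{W^*}|f|w\,d\mu$. Summing over $W$ gives both claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:aux}; the case of $\mathcal H$]
We have $|\rho(\t)-\rho(\vp)|\le d_*(\t,\vp)$, so the kernel of $\mathcal H$ is comparable to its transpose. Suppose that $\rho(\vp)\le\rho(\t)$. If $\t$ and $\vp$ have a common nearest point in $\{0,\pi\}$, then $d(\t,\vp)\le2\rho(\t)$. Otherwise $2\rho(\t)+d_*(\t,\vp)\ge\pi$. In both cases the kernel is controlled by
$$
P(\t,\vp)=1+\frac{1_{\{d(\t,\vp)\le2\rho(\t)\}}}{V(\t,2\rho(\t))} .
$$
Thus $\mathcal Hf\lesssim P|f|+P^*|f|$, where $P$ is the operator with this kernel and $P^*$ is its adjoint in $L^2(d\mu)$. Clearly $P|f|\lesssim\mathcal Mf$. For $p>1$, the norm of $P^*$ on $L^p(wd\mu)$ equals that of $P$ on $L^{p'}(\sigma d\mu)$, and is therefore $O([\sigma]_{p'}^{1/(p'-1)})=O([w]_p)$. For $p=1$,
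$$
\int(P^*|f|)\,w\,d\mu\lesssim\int|f|\,\mathcal Mw\,d\mu\le[w]_1\int|f|w\,d\mu.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:aux}; the case of $\mathcal L$]
We have $\mathcal Lf(\t)\lesssim\mathcal Mf(-\t)$, which settles the case of even $w$. For general $w$, fix a Whitney arc $W$ and put $\ell(y)=\log^+(r/|y|)$. We claim that for $x\in W^*\cup(-W^*)$ and each fixed $q\ge1$,
\begin{equation}\label{log}
\int\ell(y)^q\,w(x+y)\,dy\lesssim[w]_p^q\int_{-r}^rw(x+y)\,dy .
\end{equation}
Let $J_j=[x-2^{-j}r,x+2^{-j}r]$, $j\ge0$. Since $\Psi\simeq\Psi_W$ on $J_0$, the $A_p$ condition and H\"older's inequality give $\int_{J_j}w\,d\t\le C[w]_p\int_{J_j\setminus J_{j+1}}w\,d\t$. It follows that
$$
\int_{J_j}w\,d\t\le\Big(1-\frac1{C[w]_p}\Big)^j\int_{J_0}w\,d\t .
$$
As $\ell(y)^q\lesssim\sum_j(j+1)^{q-1}1_{J_j}(x+y)$, summation in $j$ proves \eqref{log}.

The arcs $W^{**}$ and $-W^{**}$ both lie in an arc of length $O(r)$, whose $\mu$-measure is comparable to $r\Psi_W^2$. For $p>1$, the $A_p$ condition on that arc gives
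\begin{equation}\label{cross}
\frac1r\bigg(\int_{W^{**}}w\,d\t\bigg)^{1/p}\bigg(\int_{-W^{**}}\sigma\,d\t\bigg)^{1/p'}\lesssim[w]_p^{1/p}.
\end{equation}
For $f,g\ge0$ we have
$$
\int_W\mathcal L(f\sigma)\,g\,w\,d\t=\frac1r\int_W\int_{-W^*}\ell(\t+\vp)f(\vp)g(\t)\,\sigma(\vp)\,d\vp\,w(\t)\,d\t .
$$
Apply H\"older's inequality with respect to $\sigma(\vp)w(\t)\,d\vp\,d\t$, grouping $\ell$ with $f$. By \eqref{log} with $q=p$ and by \eqref{cross}, the integral is at most a constant times
$$
[w]_p\,[w]_p^{1/p}\,\|f\|_{L^p(-W^*,\sigma d\t)}\|g\|_{L^{p'}(W,wd\t)} .
$$
If we group $\ell$ with $g$ instead, and use \eqref{log} for $\sigma\in A_{p'}(\T,\mu)$ with $q=p'$, the first factor $[w]_p$ is replaced by $[\sigma]_{p'}=[w]_p^{1/(p-1)}$. Taking the better of the two bounds, we get
$$
\int_W(\mathcal Lf)^pw\,d\t\lesssim[w]_p^{p\gamma_1(p)}\int_{-W^*}|f|^pw\,d\t .
$$
For $p=1$ the same inequality holds with the factor $[w]_1^2$. Indeed, for a.e.\ $\vp\in-W^*$,
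$$
\frac1r\int_W\ell(\t+\vp)w(\t)\,d\t\lesssim\frac{[w]_1}r\int_{W^{**}}w\,d\t\lesssim[w]_1^2\,w(\vp),
$$
by \eqref{log} and the $A_1$ condition on the same larger arc. It remains to multiply by $\Psi_W^2$ and sum over $W$.
\end{proof}

\section{Kernel estimates}\label{sec:ker}

In this section we prove Theorem \ref{thm:dec}. The only information we need about the size of the $E_n$ comes from two theorems of Mastroianni and Totik \cite{MT}, valid for any doubling weight on the circle. Applied to $\Psi^2$, they say that for $\lambda\ge1$, with $g$ ranging over trigonometric polynomials of degree at most $\lambda$,
$$
\min_{g(\t)=1}\int|g|^2\,d\mu\simeq V(\t,1/\lambda),\qquad\int|g'|^2\,d\mu\lesssim\lambda^2\int|g|^2\,d\mu .
$$
For $j=0,1$, the sum $\sum_{|n|\le\lambda}|E_n^{(j)}(\t)|^2$ is the maximum of $|g^{(j)}(\t)|^2$ over such $g$ of norm one. Hence
\begin{equation}\label{chr}
\sum_{|n|\le\lambda}|E_n(\t)|^2\simeq\frac1{V(\t,1/\lambda)},\qquad
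\sum_{|n|\le\lambda}|E_n'(\t)|^2\lesssim\frac{\lambda^2}{V(\t,1/\lambda)} .
\end{equation}
For a function $a\colon\R\to\B$ we write
$$
K[a](\t,\vp)=\sum_na(\xi_n)E_n(\t)\overline{E_n(\vp)} .
$$

\begin{lem}\label{lem:size}
Let $0<r\le2$ and $\|a(\xi)\|_\B\le(1+r|\xi|)^{-L}$. Then $K[a]$ and $\partial_\t K[a]$ are continuous, and
$$
\|\partial_\t^jK[a](\t,\vp)\|_\B\lesssim r^{-j}\big(V(\t,r)V(\vp,r)\big)^{-1/2},\qquad j=0,1.
$$
\end{lem}

\begin{proof}
Split the series into the blocks $1+r|n|\simeq2^l$, $l\ge0$. By the Cauchy-Schwarz inequality, \eqref{chr} and \eqref{doub}, the $l$th block is at most $O(2^{-l(L-Q-j)})$ times the asserted bound. Since $L>Q+1$, the series converge uniformly and the estimate follows.
\end{proof}

Let $U_s=e^{sD}$ be the unitary group on $L^2(d\mu)$ given by $U_sE_n=e^{is\xi_n}E_n$. For a trigonometric polynomial $f$, the function $u(s,\t)=U_sf(\t)$ is smooth and satisfies $\partial_su=Du$.

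\begin{lem}\label{lem:speed}
Let $h\in L^1_\B(\R)$ be supported in $[-r,r]$, and assume that $a(\xi)=\int h(s)e^{is\xi}\,ds$ is $O(|\xi|^{-L})$ at infinity. Then $K[a](\t,\vp)=0$ whenever $d_*(\t,\vp)>r$.
\end{lem}

\begin{proof}
Let $u$ be as above, and let $u_e$ and $u_o$ be its even and odd parts in $\t$. On $(0,\pi)$ the equation becomes $\partial_su_e=\Psi^{-2}\partial_\t(\Psi^2u_o)$ and $\partial_su_o=\partial_\t u_e$. Therefore
$$
\mathcal E=(|u_e|^2+|u_o|^2)\Psi^2\qquad\text{and}\qquad\mathcal F=2\operatorname{Re}(u_e\overline{u_o})\Psi^2
$$
satisfy $\partial_s\mathcal E=\partial_\t\mathcal F$ and $|\mathcal F|\le\mathcal E$. Moreover, $\mathcal F\to0$ at $0$ and $\pi$, because $u_o=O(\rho)$ and $\alpha,\beta>-1$. It follows that the integral of $\mathcal E(s,\cdot)$ over $\{\t\in(0,\pi):d_*(\t,\t_0)<R-|s|\}$ does not increase with $|s|$. Thus
$$
\int_{d_*(\t,\t_0)<R-|s|}|U_sf|^2\,d\mu\le\int_{d_*(\t,\t_0)<R}|f|^2\,d\mu,
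$$
and by density this holds for all $f\in L^2(d\mu)$. If $f$ and $g$ are supported in sufficiently small neighborhoods of points $\vp$ and $\t$ with $d_*(\t,\vp)>r$, we conclude that
$$
\iint K[a]\,f\,\overline g\,d\mu\,d\mu=\int h(s)\langle U_sf,g\rangle_{d\mu}\,ds=0 .
$$
Since $K[a]$ is continuous, the lemma follows.
\end{proof}

\begin{lem}\label{lem:far}
For $0<r\le2$ we have $\|m_r(\xi)\|_\B\lesssim(1+r|\xi|)^{-L}$ and
$$
\|K[m_r](\t,\vp)\|_\B\lesssim\frac1{V\big(\t,r+d_*(\t,\vp)\big)} .
$$
\end{lem}

\begin{proof}
The first bound is clear if $r|\xi|\le1$. Otherwise, \eqref{mik} shows that $m(\xi+\eta/r)$ differs from its Taylor polynomial of degree $L-1$ in $\eta$ by $O((|\eta|/r|\xi|)^L)$. This follows from Taylor's formula when $|\eta|\le r|\xi|/2$, and by estimating each term separately when $|\eta|>r|\xi|/2$. The function $\widehat\chi/2\pi$ has integral $1$ and vanishing moments of all positive orders, so \eqref{mr} gives the first bound.

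If $d_*(\t,\vp)\le2r$, the kernel bound now follows from Lemma \ref{lem:size}. Otherwise let $r'=d_*(\t,\vp)/2$. Then
$$
m_r(\xi)-m_{r'}(\xi)=\int k(s)\big(\chi(s/r')-\chi(s/r)\big)e^{is\xi}\,ds,
$$
and the integrand is integrable and supported in $[-r',r']$. By Lemma \ref{lem:speed}, $K[m_r](\t,\vp)=K[m_{r'}](\t,\vp)$, and we apply Lemma \ref{lem:size} with $r'$.
\end{proof}

The next lemma is the key step. It quantifies how much of a wave passes to the opposite half of the circle.

\begin{lem}\label{lem:wave}
Let $f$ be a trigonometric polynomial, $F=\Psi f$, $\rho=\rho(\t)>0$ and $|s|\le\rho/2$. Then
$$
\Psi(\t)U_sf(\t)=F(\t+s)-\frac{b(\t)}2\int_{-s}^sF(y-\t)\,dy+e(s,\t),
$$
where
$$
|e(s,\t)|\lesssim\frac{|s|}{\rho^2}\int_{d_*(\vp,\t)\le|s|}|F(\vp)|\,d\vp .
$$
\end{lem}

\begin{proof}
We assume that $s>0$; for $s<0$ the argument is the same, with oriented integrals. Let $X$ denote the last integral in the statement, and let
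$$
\Delta=\{(\tau,x):0\le\tau\le s,\ d_*(x,\t)\le s-\tau\}.
$$
On $\Delta$ we have $\rho(x)\ge\rho/2$, so $|b(x)|\lesssim\rho^{-1}$ and $|b'(x)|\lesssim\rho^{-2}$. Since $\Psi$ is even and $b=\Psi'/\Psi$, the function $v(\tau,x)=\Psi(x)U_\tau f(x)$ satisfies
$$
\partial_\tau v(\tau,x)=\partial_xv(\tau,x)-b(x)v(\tau,-x).
$$
If $(\tau,x)\in\Delta$, then $(t,\pm(x+\tau-t))\in\Delta$ for $0\le t\le\tau$. Integrating along this characteristic gives
$$
v(\tau,x)=F(x+\tau)-\int_0^\tau b(x+\tau-t)\,v(t,t-\tau-x)\,dt .
$$
Put $z(\tau,x)=v(\tau,x)-F(x+\tau)$. Then $v(t,t-\tau-x)=F(2t-\tau-x)+z(t,t-\tau-x)$, and the substitution $y=2t-\tau$ yields
\begin{equation}\label{duh}
z(\tau,x)=-\frac12\int_{-\tau}^\tau b\Big(x+\frac{\tau-y}2\Big)F(y-x)\,dy-\int_0^\tau b(x+\tau-t)\,z(t,t-\tau-x)\,dt .
\end{equation}
So $Z(\tau)=\sup\{|z(\tau,x)|:(\tau,x)\in\Delta\}$ satisfies $Z(\tau)\lesssim\rho^{-1}X+\rho^{-1}\int_0^\tau Z$. As $s\le\rho/2$, Gronwall's inequality gives $Z\lesssim\rho^{-1}X$. Now take $(\tau,x)=(s,\t)$ in \eqref{duh}. The second integral is $O(s\rho^{-2}X)$. Replacing $b(\t+\frac{s-y}2)$ by $b(\t)$ in the first integral produces an error of the same size.
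\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Fix $\t$, and let $r=r(\t)$ and $\rho=\rho(\t)$. By \eqref{mr},
$$
T_mf(\t)=\big\langle k,\chi(\cdot/r)\,U_{(\cdot)}f(\t)\big\rangle+\int K[m_r](\t,\vp)f(\vp)\,d\mu(\vp).
$$
Since $r\simeq\rho$, Lemma \ref{lem:far} shows that the last integral is $O(\mathcal Hf(\t))$. In the first term we insert the formula of Lemma \ref{lem:wave}, whose three summands are smooth in $s$ for $|s|\le r$. The first summand gives $\mathcal A_mf(\t)$. The other two vanish at $s=0$, so \eqref{pair} applies to them. By Fubini's theorem,
$$
\int k(s)\chi(s/r)\int_{-s}^sF(y-\t)\,dy\,ds=\int\Lambda_r(y)F(y-\t)\,dy,
$$
so the second summand gives the reflected term in \eqref{dec}. Finally, by \eqref{kst},
$$
\frac1{\Psi(\t)}\int_{-r}^r\|k(s)\|_\B\,|e(s,\t)|\,ds\lesssim\frac1{\rho\Psi(\t)}\int_{d_*(\vp,\t)\le r}|F(\vp)|\,d\vp
\simeq\frac1{V(\t,\rho)}\int_{d_*(\vp,\t)\le r}|f|\,d\mu,
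$$
and this is $O(\mathcal Hf(\t))$.
\end{proof}

This completes the proofs of Theorem \ref{thm:mult} and of (a)$\Rightarrow$(b) in Theorem \ref{thm:main}.

\section{Necessity and sharpness}\label{sec:low}

Obviously (b) implies (c) and (d). Write $w(I)=\int_Iw\,d\mu$. To deduce (a) from (c) or (d), it is enough to show that
\begin{equation}\label{test}
\langle f\rangle_I^p\,w(I)\lesssim\int_If^pw\,d\mu\qquad\text{for all bounded }f\ge0,
\end{equation}
uniformly over all sufficiently short arcs $I$. Indeed, testing on indicator functions and on $\min\{\sigma,n\}$ then gives the $A_p$ condition for short arcs. In particular, $w$ and $\sigma$ are $\mu$-integrable on $\T$ (for $p=1$, $w$ is integrable and $1/w$ is bounded), and this takes care of the long arcs.

\begin{proof}[Proof of Theorem \ref{thm:main}; the implication {\rm(c)$\Rightarrow$(a)}]
Let $0<t\le1$. The kernel $\mathbb H_t(\t,\vp)=K[e^{-t\omega}](\t,\vp)$ is real. By \eqref{chr} and Lemma \ref{lem:size},
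$$
\mathbb H_t(\vp,\vp)\gtrsim\frac1{V(\vp,t)},\qquad|\partial_\t\mathbb H_t(\t,\vp)|\lesssim\frac1{tV(\vp,t)}\quad\text{if }d(\t,\vp)\le t .
$$
Hence there is $c>0$ such that $\mathbb H_t(\t,\vp)\gtrsim1/V(\vp,t)$ whenever $d(\t,\vp)\le ct$. For $|I|\le c$ take $t=|I|/c$. Then $\mathbb H_*(f1_I)\gtrsim\langle f\rangle_I$ on $I$ for $f\ge0$, and (c) gives \eqref{test}.
\end{proof}

From now on $N$ is odd and $T=i^{1-N}\mathbb R_N=\pm\mathbb R_N$. Thus $T=T_m$ with $m=i(\xi/\omega)^N$. This operator preserves real functions, and $T^*=-T$. Since $m-i\sign\xi$ is integrable,
\begin{equation}\label{kR}
k(s)=\frac1{\pi s}+O(1),\qquad s\ne0 .
\end{equation}
For bounded $f$ and a.e.\ $\t\notin\support f$, Theorem \ref{thm:dec} says that, with $r=r(\t)$,
\begin{equation}\label{decR}
Tf(\t)=\frac1{\Psi(\t)}\int k(s)\chi(s/r)F(\t+s)\,ds-\frac{b(\t)}{2\Psi(\t)}\int\Lambda_r(y)F(y-\t)\,dy+O(\mathcal Hf(\t)).
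\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}; the implication {\rm(d)$\Rightarrow$(a)}]
Call two arcs $I,J$ linked if $\mu(I)\simeq\mu(J)$ and, for a fixed choice of sign, $\pm Tf\gtrsim\langle f\rangle_I$ a.e.\ on $J$ for all bounded $f\ge0$ supported in $I$. This relation is symmetric, because $T^*=-T$. For linked arcs, (d) gives $\langle f\rangle_I^pw(J)\lesssim\int_If^pw\,d\mu$, and also $w(I)\lesssim w(J)$, by testing on $1_J$. Hence \eqref{test} holds for $I$.

Let $I$ have center $\t_0$, and suppose first that $|I|\le\varepsilon\rho(\t_0)$, with $\varepsilon$ small. Take $J=I+2|I|$. If $f\ge0$ is supported in $I$ and $\t\in J$, the second term in \eqref{decR} vanishes, and $\chi(s/r)=1$ on the support of the first integrand. By \eqref{kR},
$$
-Tf(\t)\ge\Big(\frac c{|I|}-\frac C{\rho(\t_0)}\Big)\int_If\,d\vp .
$$
So $I$ and $J$ are linked once $\varepsilon$ is fixed small enough.

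Every other short arc is contained in an arc of comparable length and measure centered at $0$ or at $\pi$. The substitution $\t\mapsto\pi-\t$ interchanges $\alpha$ and $\beta$ and changes the sign of $D$. It therefore suffices to treat $I=(-h,h)$ with $h$ small. We show that $I$ is linked to $J=(Ah,2Ah)$, for a large constant $A\ge4$.

For $\tau>0$ let $m_{(\tau)}=me^{-\tau\omega}$ and $K_\tau=K[m_{(\tau)}]$. These symbols are admissible uniformly in $\tau$. They are also integrable, so their kernels $k$ are bounded functions. With $r=Ah/2$, Lemma \ref{lem:speed} shows that $K_\tau=K[(m_{(\tau)})_r]$ on $I\times J$. Lemmas \ref{lem:far} and \ref{lem:size} then give
\begin{equation}\label{osc}
|K_\tau(\t,\vp)-K_\tau(0,\vp)|\lesssim\frac h{rV(0,r)}\simeq\frac1A\,\vp^{-2\alpha-2},\qquad\t\in I,\ \vp\in J,
\end{equation}
with constants independent of $A$, $h$ and $\tau$, as long as $2Ah\le1$.

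We now compute $K_\tau(0,\vp)$. For $n\ge1$ put $\omega_n=\omega(\xi_n)=n+\frac{\alpha+\beta+1}2$. Evaluating the second identity of \eqref{DPhi} at $\t=0$ gives $\xi_n\P_n^{\ab}(0)=(\alpha+1)\P_{n-1}^{\alpha+1,\beta+1}(0)$. Combining the terms with indices $\pm n$, we obtain
\begin{align*}
K_\tau(0,\vp)&=\sum_{n\ge1}e^{-\tau\omega_n}\Big(\frac{\xi_n}{\omega_n}\Big)^N\Phi_{2n}(0)\Phi_{2n-1}(\vp)\\
&=\frac{\alpha+1}4\sin\vp\sum_{n\ge1}\frac{e^{-\tau\omega_n}}{\omega_n}\Big(1-\frac{\kappa^2}{\omega_n^2}\Big)^{(N-1)/2}\P_{n-1}^{\alpha+1,\beta+1}(0)\,\P_{n-1}^{\alpha+1,\beta+1}(\vp)\\
&=\frac{\alpha+1}4\sin\vp\int_0^\infty q(t)\,G_{t+\tau}(\vp)\,dt .
\end{align*}
Here $q$ is the polynomial with Laplace transform $z^{-1}(1-\kappa^2/z^2)^{(N-1)/2}$, so that $q(0)=1$, and
$$
G_t(\vp)=\sum_{n\ge1}e^{-t\omega_n}\P_{n-1}^{\alpha+1,\beta+1}(0)\,\P_{n-1}^{\alpha+1,\beta+1}(\vp)
$$
is the Jacobi-Poisson kernel of type $(\alpha+1,\beta+1)$ at $(0,\vp)$. Both of these parameters are positive, so \cite[Proposition 4.1]{NSj} applies and gives
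$$
G_t(\vp)=c\,\sinh\frac t2\int_{-1}^1\frac{(1-v^2)^{\beta+1/2}\,dv}{(\cosh\frac t2-v\cos\frac\vp2)^{\alpha+\beta+4}},\qquad c>0 .
$$
Thus $G_t>0$. Restricting the integral to $1-v\le\vp^2$, we see that $G_t(\vp)\gtrsim\vp^{-2\alpha-4}$ for $\vp\le t\le3\vp\le1$. Choose $t_0>0$ such that $q\ge1/2$ on $[0,t_0]$. For $t\ge t_0$ we have $G_t(\vp)\lesssim e^{-t/2}$. Consequently, for small $\vp$ and $\tau\le\vp$,
$$
K_\tau(0,\vp)\ge c\,\vp^{-2\alpha-2}-C\vp\gtrsim\vp^{-2\alpha-2}.
$$
In view of \eqref{osc}, we can fix $A$ so that $K_\tau\gtrsim1/\mu(J)$ on $I\times J$ for all small $h$ and all $\tau\le h$. Since $T_{m_{(\tau)}}\to T$ strongly in $L^2(d\mu)$ as $\tau\to0$, the arcs $J$ and $I$ are linked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bounds are contained in Theorem \ref{thm:mult}. For the lower bounds it suffices to construct, for each $R\ge2$, a weight with $[w]_p\lesssim R$ for which the norm is at least a constant times $R^{\gamma(p)}$, or $R^2$ if $p=1$. (Bounded values of $R$ are covered by $w=1$.)

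Since $(\alpha,\beta)\ne(-1/2,-1/2)$, there is $\t_0\in(0,\pi)$ with $b(\t_0)\ne0$. For $\t$ in a fixed small neighborhood of $\pm\t_0$ we have $\Psi(\t)\simeq|b(\t)|\simeq r(\t)\simeq1$ and $\mathcal Hf(\t)\lesssim\|f\|_{L^1(d\mu)}$. By \eqref{kR}, for such $\t$,
$$
\Lambda_{r(\t)}(y)=\frac2\pi\log\frac1{|y|}+O(1),\qquad|y|\le r(\t).
$$
Hence we can fix $h\in(0,1/2)$ so small that \eqref{decR} implies the following two estimates, where $J=[\t_0-h,\t_0+h]$ and $f\ge0$ is bounded. If $f$ is supported in $-J$, then
\begin{equation}\label{low1}
|Tf(\t)|\gtrsim\int_J\log\frac1{|\t-\vp|}\,f(-\vp)\,d\vp,\qquad\text{a.e. }\t\in J .
\end{equation}
If $x_0=\pm\t_0$ and $f$ is supported in $[x_0,x_0+h]$, then
\begin{equation}\label{low2}
|Tf(x_0-x)|\gtrsim\int_0^h\frac{f(x_0+y)}{x+y}\,dy,\qquad\text{a.e. }x\in(0,h).
\end{equation}
When a test function $f$ below is unbounded, it is understood that we apply these estimates to $\min\{f,n\}$ and let $n\to\infty$.

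Let $p>1$, $\varepsilon=1/R$ and $\delta=R^{-1/(p-1)}$. Define
$$
w(\t_0+x)=|x|^{\varepsilon-1},\qquad w(-\t_0+x)=R\,|x|^{(1-\delta)(p-1)},\qquad|x|\le h,
$$
and $w=1$ outside $J\cup(-J)$. Note that $\sigma(-\t_0+x)=\delta|x|^{\delta-1}$ for $|x|\le h$.

We check that $[w]_p\lesssim R$. Since $\int w\,d\mu\lesssim R$ and $\int\sigma\,d\mu\lesssim1$, this is clear for arcs of length at least $h/2$. For a shorter arc there are three possibilities. If it lies in $J$, the $A_p$ product is $O(\varepsilon^{-1})=O(R)$, because $|x|^{\varepsilon-1}$ has $A_1$ constant $O(\varepsilon^{-1})$. If it lies in $-J$, the same fact applied to $\sigma$ gives $O(\delta^{1-p})=O(R)$. Otherwise the arc is at distance at least $h/2$ from $\pm\t_0$, and there $1\lesssim w\lesssim R$.

Let $\eta=\max\{\varepsilon,\delta\}$, $E=\{x:|x|<he^{-1/\eta}\}$ and $f=\sigma1_{-\t_0+E}$. Since $\varepsilon/\eta\le1$ and $\delta/\eta\le1$,
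$$
\|f\|_{L^p(wd\mu)}^p\simeq\int f\,d\t=2(he^{-1/\eta})^\delta\simeq1,\qquad
w(\t_0+E)\simeq\frac{(he^{-1/\eta})^\varepsilon}\varepsilon\simeq R .
$$
By \eqref{low1}, $|Tf|\gtrsim1/\eta$ on $\t_0+E$. So the norm of $T$ on $L^p(wd\mu)$ is at least a constant times
$$
\eta^{-1}R^{1/p}=R^{\gamma_1(p)}.
$$

Next take $f=\sigma1_{[-\t_0,-\t_0+h]}$. By \eqref{low2},
$$
|Tf(-\t_0-x)|\gtrsim x^{\delta-1}=\delta^{-1}\sigma(-\t_0-x),\qquad0<x<h,
$$
so the norm is at least a constant times $\delta^{-1}=R^{1/(p-1)}$. By duality, $T$ has the same norm on $L^{p'}(\sigma d\mu)$. Testing there on $w1_{[\t_0,\t_0+h]}$ gives, in the same way, the lower bound $\varepsilon^{-1}=R$. The largest of the three lower bounds is $R^{\gamma(p)}$.

Finally, let $p=1$. Take $w(\t_0+x)=|x|^{1/R-1}$ for $|x|\le h$, and $w=1$ outside $J$. As before, $[w]_1\lesssim R$. Let $E=\{x:|x|<he^{-R}\}$ and $f=|E|^{-1}1_{-\t_0+E}$. Then $\|f\|_{L^1(wd\mu)}\simeq1$ and $w(\t_0+E)\simeq R$, while \eqref{low1} gives $|Tf|\gtrsim R$ on $\t_0+E$. Hence $\|Tf\|_{L^{1,\infty}(wd\mu)}\gtrsim R^2$.
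\end{proof}

\end{document}
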